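# Sequential Detection and Isolation for Many Dependent Data Streams: Optimal Sample Size and the Price of Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint sequential detection and isolation is studied for $K$ dependent data streams. The known asymptotically optimal tests for general dependence treat $K$ as fixed and maximize over exponentially many signal configurations. For Gaussian streams with an arbitrary covariance matrix of bounded condition number $\kappa$, the optimal expected sample size is determined, under the global null and in the worst case over the alternatives. The first-order constant is exact, and no relation between $K$ and the error levels is assumed. Tests that use $O(K^2)$ operations per observation come arbitrarily close to this optimum. For general $\kappa$, a test is constructed that is asymptotically within any prescribed factor $c$ of the optimum under every configuration, at cost $K^2e^{O(r\log r)}$ with $r=\lceil2\kappa/c\rceil$. A reduction from circuit satisfiability shows that this is nearly best possible: unless satisfiability admits much faster algorithms than are known, polynomial-time tests must lose a factor $\kappa/(\log K)^{1+o(1)}$. Finally, a polynomial-time asymptotically optimal test is obtained for a general class of models, which includes the detection and isolation of a Gaussian dependence structure.

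*MSC2020:* Primary 62L10; secondary 62J15, 68Q17.

*Keywords:* Sequential multiple testing, detection and isolation, high-dimensional asymptotics, dependence structure, computational complexity.

## 1. Introduction

A sequential test lets the data decide when sampling ends. The subject goes back to Wald [25], and [20] gives a modern account. In much recent work the data arrive in $K$ parallel streams, as in a sensor network or a multichannel receiver. Upon stopping, one must say whether any stream carries a signal (*detection*) and which streams do (*isolation*).

Familywise error control in this setting was achieved in [1, 7]. For independent streams, first-order asymptotic optimality was proved in [10, 18, 19] and sharpened to second order in [13]. A growing number of independent streams, stopped separately, is treated in [15, 26], and equicorrelated Gaussian streams in [8].

The general theory for dependent streams is due to Chaudhuri and Fellouris [5], whose work is our starting point. They control four kinds of error and examine each hypothesis through a *subsystem* of the streams. If the subsystems contain all streams, their tests are asymptotically optimal for fixed $K$, but in general they maximize over exponentially many distributions. If the subsystems are small, the tests are cheap but can be inefficient. Two basic questions remain. What is the optimal sample size when the dependent streams are numerous? Can it be attained with a feasible amount of computation? Growing $K$, Markov random fields and the efficient design of subsystems are all listed as open in the conclusion of [5].

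Our first goal is to answer both questions for Gaussian streams with any well-conditioned covariance matrix. No sparsity or spatial structure is assumed. Theorem 4.1 gives the optimal expected sample size, with its exact constant, uniformly in $K$. The dependence enters only through two numbers per stream. The optimal test uses subsystems of bounded size, and it cancels the influence of the remaining streams instead of ignoring them.

Our second goal is to determine what happens when the condition number $\kappa$ grows. Theorem 4.2 trades computation for sample size under every signal configuration. In polynomial time it loses essentially nothing if $\kappa=O(\log K/\log\log K)$, and a factor of order $\kappa\log\log K/\log K$ beyond that. Theorem 5.1 shows that a substantially smaller loss would give substantially faster algorithms for circuit satisfiability. To our knowledge, this is the first computational lower bound on the expected sample size in sequential multiple testing.

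Our third goal is to go beyond Gaussian means. Theorem 6.1 gives a polynomial-time test for general models with prior information. It is asymptotically optimal for a well-conditioned Gaussian dependence structure, the second application in [5].

Several ingredients have precedents. The numbers $J_k$ below are, up to normalization, Verdú's asymptotic efficiencies in multiuser detection [23], and NP-hardness in that problem was established in [24]. Subtracting preliminary decisions is the idea of multistage detection [22]. Thresholding a Gram matrix to obtain a sparse graph is central to graphlet screening [11]. Squared sums of square roots, as in (3.1), are familiar from decision-feedback exponents [9] and variable selection [4]. Fixed-sample recovery in related Gaussian models is studied in [12, 17]. The treatment of computation follows [2, 14], and hardness despite preprocessing goes back to [3].

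Section 2 formulates the problem, Section 3 defines the tests, and Section 4 states their optimality. Section 5 concerns computation, Section 6 concerns general models, and Section 7 concludes. The proofs are in the Appendix.

We write $[K]=\{1,\dots,K\}$, $|v|$ for the number of nonzero entries of a vector $v$, and $\bar\Phi$ for the standard Gaussian tail. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $x\sim y$ means $x/y\to1$.

## 2. Problem formulation

### 2.1. Data

Until Section 6, $K\ge2$ and $X_1,X_2,\dots$ are independent $N_K(\theta,\Omega^{-1})$ vectors, where $\theta\in\{0,1\}^K$ is unknown. Stream $k$ is a *signal* if $\theta_k=1$, and $\theta=0$ is the *global null*. Any two simple hypotheses for each mean can be brought to this form by an affine change of each stream. The precision matrix $\Omega$ is known and satisfies

$$\lambda\,\mathrm{Id}\preceq\Omega\preceq\Lambda\,\mathrm{Id},\qquad \Lambda=\lambda\kappa. \tag{2.1}$$

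Each row of $\Omega$ has Euclidean norm at most $\Lambda$. It therefore has at most $\Lambda^2/\eta^2$ entries of modulus $\eta$ or more.

Let $\bar X_n$ be the sample mean and $I(v)=v^t\Omega v/2$. The Kullback–Leibler divergence between the configurations $\theta$ and $\theta+v$ is $I(v)\in[\lambda|v|/2,\Lambda|v|/2]$. Their log-likelihood ratio is

$$Z_n(\theta,\theta+v)=n\{I(v)-v^t\Omega(\bar X_n-\theta)\}. \tag{2.2}$$

### 2.2. Tests and errors

A test is a possibly randomized pair $(T,D)$, where $T$ is an almost surely finite stopping time and $D\in\{0,1\}^K$ is determined at time $T$. As in [5], it belongs to $\mathcal C=\mathcal C(\alpha,\beta,\gamma,\delta)$ if it controls four errors:

- *false alarm:* $\mathsf P_0(D\ne0)\le\alpha$;
- *missed detection:* $\mathsf P_\theta(D=0)\le\beta$ for all $\theta\ne0$;
- *false positive:* $\mathsf P_\theta(D_k>\theta_k\text{ for some }k)\le\gamma$ for all $\theta\ne0$;
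- *false negative:* $\mathsf P_\theta(D\ne0,\ D_k<\theta_k\text{ for some }k)\le\delta$ for all $\theta\ne0$.

We put $\tau=\alpha\vee\beta\vee\gamma\vee\delta$ and $\gamma_*=\gamma\wedge\delta$.

### 2.3. The classical benchmark

Deciding $\theta$ when $\theta'\neq\theta$ is true commits one or two of these errors. Let $\ell(\theta,\theta')$ be the largest absolute logarithm of the corresponding levels, and set

$$N_\theta=\max_{\theta'\ne\theta}\frac{\ell(\theta,\theta')}{I(\theta'-\theta)},\qquad I_k(\theta)=\min\{I(\theta'-\theta):\theta'\ne0,\ \theta'_k\ne\theta_k\}.$$

Explicitly, for $\theta\neq0$,

$$N_0=\max_k\frac{|\log\beta|}{I_k(0)},\qquad N_\theta=\frac{|\log\alpha|}{I(\theta)}\vee\max_{k:\theta_k=1}\frac{|\log\gamma|}{I_k(\theta)}\vee\max_{k:\theta_k=0}\frac{|\log\delta|}{I_k(\theta)}. \tag{2.3}$$

For fixed $K$, this is the first-order optimal expected sample size found in [5].

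Wald's identity and the data processing inequality give, for every event $A$ determined at time $T$,

$$I(\theta'-\theta)\,\mathsf E_\theta T\ge\mathsf P_\theta(A)\,|\log\mathsf P_{\theta'}(A)|-\log2. \tag{2.4}$$

Taking $A=\{D=\theta\}$ shows that, whatever $K$ is, every test in $\mathcal C$ satisfies

$$\mathsf E_\theta T\ge\Big(1-4\tau-\frac{\log2}{|\log\tau|}\Big)N_\theta. \tag{2.5}$$

## 3. Two families of tests

Both families start from the rounded mean $\hat\theta=\hat\theta(n)$, where $\hat\theta_k=\mathbb 1\{\bar X_{n,k}>1/2\}$.

### 3.1. Effective information numbers

For each stream, define

$$J_k=\min\{I(v):v\in\{-1,0,1\}^K,\ v_k\ne0\},\qquad J_k^+=\min\{I(v):v\in\{0,1\}^K,\ v_k=1\}.$$

Both numbers lie in $[\lambda/2,\Lambda/2]$. Write $J_{(1)}\le\dots\le J_{(K)}$ and $J^+_{(1)}\le\dots\le J^+_{(K)}$ for the ordered values. Let $\pi_k$ and $\pi_k^+$ be the positions of stream $k$ in the two orderings. Set

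$$
\begin{aligned}
M_0&=\max_{j\in[K]}\frac{\big(\sqrt{\log j}+\sqrt{|\log\beta|}\big)^2}{J^+_{(j)}},\\
M_1&=\max_{j\in[K]}\frac{\log(j/\alpha)}{J^+_{(j)}}\ \vee\ \max_{j\in[K]}\frac{\big(\sqrt{\log j}+\sqrt{\log(j/\gamma_*)}\big)^2}{J_{(j)}}.
\end{aligned}\tag{3.1}
$$

### 3.2. Detection and isolation statistics

Fix $\varepsilon\in(0,\sqrt\lambda/10)$ and $s=\lceil8\kappa^2\rceil$. For $B\subseteq[K]$ and $\eta>0$, let

$$\mathcal N(B,\eta)=B\cup\{j:|\Omega_{ij}|>\eta\text{ for some }i\in B\}.$$

Given a stream $k$, define $B_0=\{k\}$ and $B_{t+1}=\mathcal N(B_t,\varepsilon^2/s^2)$. Then put

$$B=B_{2s},\qquad \varepsilon_1=\varepsilon\sqrt{2\lambda/|B|},\qquad \bar B=\mathcal N\big(B,\varepsilon_1/(32\kappa^2)\big).$$

The set $\bar B$ is the subsystem of stream $k$. Its size is bounded in terms of $\varepsilon,\lambda,\kappa$ alone. For $z\in\mathbb R^K$ we use the seminorm

$$\|z\|_B=\big(z_B^t(\Omega_{BB})^{-1}z_B/2\big)^{1/2}.$$

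The probability $p_j=\mathsf P_\theta(\hat\theta_j\ne\theta_j)=\bar\Phi\big(\tfrac12\sqrt{n/(\Omega^{-1})_{jj}}\big)$ does not depend on $\theta$. Hence

$$\tilde\theta_j=\frac{\hat\theta_j-p_j}{1-2p_j}$$

is an unbiased estimator of $\theta_j$ with exponentially small variance. Unbiasedness matters because many coordinates of $\hat\theta$ may still be wrong at the optimal stopping time, and their effects must not accumulate.

Let $\mathcal L_k$ be the set of $\vartheta\in\{0,1\}^{\bar B}$ that differ from $\hat\theta_{\bar B}$ in at most $s$ places. Extend each such $\vartheta$ by $\tilde\theta$ outside $\bar B$, and put $d_k(\vartheta)=\|\Omega(\bar X_n-\vartheta)\|_B$. The statistics of stream $k$ are

$$U_k^{i}(n)=\min\{d_k(\vartheta):\vartheta\in\mathcal L_k,\ \vartheta_k=i\},\quad i=0,1,\qquad V_k(n)=\begin{cases}d_k(0),&0\in\mathcal L_k,\\ \infty,&\text{otherwise.}\end{cases}$$

A large $U_k^i$ is evidence against $\theta_k=i$. A large $V_k$ is evidence against the global null.

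### 3.3. The test for an arbitrary number of streams

Let $h_n(x)=\sqrt{x/n}+2\varepsilon$. Define $T_0$ as the first $n\ge M_0$ such that

$$U_k^1(n)>h_n(|\log\beta|)\quad\text{for every }k.$$

Define $T_1$ as the first $n\ge M_1$ at which both of the following hold:

- $V_k(n)>h_n(\log(\pi_k^+/\alpha))$ for some $k$;
- some nonzero $\vartheta\in\{0,1\}^K$ satisfies $U_k^{1-\vartheta_k}(n)>h_n(\log(\pi_k/\gamma_*))$ for every $k$.

The test $\chi^*$ stops at $T^*=T_0\wedge T_1$. It decides $0$ if $T_0\le T_1$, and any such $\vartheta$ otherwise.

### 3.4. The test for an arbitrary condition number

Fix $c\in[1,\kappa]$ and $r=\lceil2\kappa/c\rceil$. We first approximate the numbers $I_k(\theta)$.

Given $\theta$, let $\sigma_j=1-2\theta_j$. For $S\subseteq[K]$, let $v_S$ have entries $\sigma_j\mathbb 1\{j\in S\}$. Call $S$ *forbidden* if $\theta+v_S=0$.

Grow a tree of sets from the root $\{k\}$. A node $S$ with $|S|<r$ has the children $S\cup\{j\}$, where $j$ ranges over the $8r^2$ indices outside $S$ with the smallest values of $\sigma_j(\Omega v_S)_j$. All indices outside $S$ are used if there are fewer than $8r^2$, or if $S$ is forbidden. Let $\hat I_k(\theta)$ be the minimum of $I(v_S)/c$ over the nodes that are not forbidden.

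**Lemma 3.1.** *For all $\theta$ and $k$, $I_k(\theta)/c\le\hat I_k(\theta)\le I_k(\theta)$. For given $\theta$, these $K$ numbers can be computed with $O(K^2(8r^2)^r)$ operations.*

*Proof.* See Appendix A.2. ∎

Let $\hat N_\theta$ be given by (2.3) with $\hat I_k$ in place of $I_k$, so that $N_\theta\le\hat N_\theta\le cN_\theta$. For $\varepsilon\in(0,1/2)$, the test $\chi_c$ stops at the first time $T_c=n$ such that

$$\|\Omega(\bar X_n-\hat\theta)\|_\infty\le\frac{\varepsilon\lambda}2\qquad\text{and}\qquad n\ge\frac{\hat N_{\hat\theta}}{1-2\varepsilon}\vee\frac{2\log(2K)}{\varepsilon\lambda}. \tag{3.2}$$

It then decides $\hat\theta$.

### 3.5. Error control

**Theorem 3.2.**

(i) *There are $\tau_0>0$ and $C$, depending only on $\varepsilon,\lambda,\kappa$, such that $\chi^*\in\mathcal C$ whenever $\tau\le\tau_0$. Its design, and each of its steps, take at most $CK^2$ arithmetic operations and evaluations of standard functions.*

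(ii) *For all levels, $\chi_c\in\mathcal C$. Each of its steps takes $O(K^2(8r^2)^r)$ operations.*

*Proof.* See Appendix A.3. ∎

## 4. Asymptotic optimality

### 4.1. An arbitrary number of streams

In our first main result, the four levels vanish at arbitrary rates and $K$ may vary with them in any way.

**Theorem 4.1.** *Fix $\lambda$ and $\kappa$. As $\tau\to0$, uniformly over $K>\kappa$ and over all $\Omega$ satisfying (2.1),*

$$\inf_{(T,D)\in\mathcal C}\mathsf E_0T\sim M_0,\qquad\inf_{(T,D)\in\mathcal C}\ \max_{\theta\ne0}\mathsf E_\theta T\sim M_1.$$

*The test $\chi^*$ approaches both values simultaneously. With $c_\varepsilon=(1-5\varepsilon\sqrt{2/\lambda})^{-2}$ and $\tau\le\tau_0$,*

$$\mathsf E_0T^*\le c_\varepsilon M_0+2,\qquad\max_{\theta\ne0}\mathsf E_\theta T^*\le c_\varepsilon M_1+2.$$

*Proof.* See Appendices B.1 and B.2. ∎

The theorem covers every Gaussian Markov random field satisfying (2.1). It also covers dense dependence, where the cancellation step is essential.

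**Example 4.1.** Let $K$ be a power of two, and let $H$ be a symmetric orthogonal matrix with entries $\pm K^{-1/2}$. Take $\Omega=\{(\kappa+1)\mathrm{Id}+(\kappa-1)H\}/2$. As $K\to\infty$, all $J_k$ and $J_k^+$ tend to $(\kappa+1)/4$, so

$$M_1\sim\frac4{\kappa+1}\Big\{\log(K/\alpha)\vee\big(\sqrt{\log K}+\sqrt{\log(K/\gamma_*)}\big)^2\Big\}.$$

On the other hand, $\Omega^{-1}=\{(\kappa+1)\mathrm{Id}-(\kappa-1)H\}/(2\kappa)$. In the marginal law of any $o(\sqrt K)$ streams, changing one mean therefore gives divergence $\kappa/(\kappa+1)+o(1)$. Statistics that ignore the streams outside such a subsystem lose a factor $(\kappa+1)^2/(4\kappa)$ in information. The test $\chi^*$ avoids this loss with subsystems of bounded size.

**Remark 4.1.** For large $K$, optimality under every $\theta$ at once is impossible. Take $\Omega=2\,\mathrm{Id}$ and all levels equal to $1/K$. Then $M_0=4\log K$ and $M_1=(1+\sqrt2)^2\log K$.

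Reflecting streams through $1/2$ turns any given $\theta$ into the global null. Run $T_0$ on the reflected data, deciding $\theta$ if it stops, alongside $\chi^*$, both at halved levels. The resulting test is in $\mathcal C$, and it shows that the optimum under $\theta$ is at most $(4+o(1))\log K$. Yet every test needs about $M_1$ observations under some $\theta$. This is the reason for the worst-case criterion in Theorem 4.1.

### 4.2. An arbitrary condition number

**Theorem 4.2.** *For every $\Omega$ satisfying (2.1), every $\theta$, and all levels,*

$$\mathsf E_\theta T_c\le\frac{c\,N_\theta}{1-2\varepsilon}+\frac{32\kappa\log(4eK)}{\varepsilon^2\lambda}+2.$$

*In particular, let $\lambda$ be fixed and $\kappa^2\log K=o(|\log\tau|)$. If $\varepsilon\to0$ slowly enough, the test with $c=1$ satisfies $\mathsf E_\theta T_c\sim\inf_{\mathcal C}\mathsf E_\theta T\sim N_\theta$, uniformly in $\theta$ and $\Omega$.*

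*Proof.* See Appendix B.3. ∎

For bounded $\kappa$, one can run $\chi^*$ and $\chi_c$ with $c=1$ together, at halved levels, and follow whichever stops first. For fixed $\varepsilon$, this combines the two guarantees at a cost of $O(K^2)$ per observation.

## 5. The price of computation

In this section $\lambda=1$ and $\Omega$ is rational. The integer $\kappa=\kappa(K)$ is polynomially bounded and $c=c(K)\in[1,\kappa]$ is rational. Both are computable in time polynomial in $K$.

A *polynomial-time test* is a possibly randomized algorithm that receives $\Omega$ and the levels in binary. It may read observations rounded to any number of binary places. Its work up to time $n$ must be polynomial in $n$, the input length, and the length of the integer parts of the observations. We call it *$c$-efficient* if it belongs to $\mathcal C$ for all inputs and, for some polynomial $p\geq0$,

$$\mathsf E_\theta T\le cN_\theta+p(K)\quad\text{for all }\Omega\text{ satisfying (2.1), all }\theta\text{ and all levels}. \tag{5.1}$$

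Some bound on the remainder is needed, since otherwise a test could wait until $n>2^K$ and then enumerate all configurations. Without a computational constraint, Theorem 4.2 gives (5.1) for every fixed $c>1$.

The size of a Boolean circuit is its number of inputs and gates, the gates having fan-in at most two.

**Theorem 5.1.** *There is an absolute constant $a>0$ with the following property. Suppose that a $c$-efficient polynomial-time test exists. Then, given $K$ and a circuit of size $m\ge2$ with*

$$m\log m\le a\,\big(K\wedge(\kappa/c)\big),$$

*one can decide in time $K^{O(1)}$, with error probability at most $1/3$, whether the circuit is satisfiable. The test is run on a single matrix $\Omega$, which depends only on $K,\kappa,m$ and has $O(1)$ nonzero entries per row.*

*Proof.* See Appendix C.1. ∎

**Corollary 5.2.** *Let $\eta\in(0,1)$ be fixed.*

(i) *If $c\ge1+\eta$ and $\kappa/c=O(\log K/\log\log K)$, a $c$-efficient polynomial-time test exists.*

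(ii) *If $\kappa/c\ge(\log K)^{1+\eta}$ for all large $K$, none exists unless, for some $\eta'>0$, satisfiability of circuits of size $m$ can be decided in randomized time $2^{O(m^{1-\eta'})}$.*

(iii) *If $\kappa/c\ge K^\eta$ for all large $K$, none exists unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* See Appendix C.2. ∎

**Remark 5.1.** The matrix in Theorem 5.1 does not depend on the circuit, which is encoded in the signal configuration. The obstruction therefore survives unlimited preprocessing of the model, provided that the output has polynomial length. This includes Monte Carlo calibration and the design of subsystems. The algorithms in (ii) and (iii) are then replaced by circuits, and the conclusion of (iii) by $\mathrm{NP}\subseteq\mathrm{P/poly}$.

**Remark 5.2.** Rounding recovers $\theta$ with high probability after $O(\log K)$ observations, even in the hard instances. The computational difficulty lies entirely in knowing when the evidence is sufficient to stop.

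**Remark 5.3.** We do not use the exponential time hypothesis, whose refutation was announced in [16]. To our knowledge, no algorithm as fast as the one in (ii) is known.

## 6. Detection and isolation of a dependence structure

### 6.1. A general result

Let the possible laws of the data be $\mathsf P_\theta$, where $\theta$ ranges over a set $\Theta$ of words of length $m\ge2$ from an alphabet of size $q$. The set $\Theta$ may encode prior information, and the data may be dependent in time. The laws are mutually absolutely continuous up to each finite time, with log-likelihood ratios $Z_n(\theta,\theta')$.

As in [5], each $\theta$ determines a set $\mathcal A(\theta)$ of signals among finitely many *units*. A test decides on such a set, and the four errors are defined as before. We assume that exactly one word, $\theta_\emptyset$, has no signals.

Given positive numbers $I(\theta,\theta')$, let $N_\theta=\max_{\theta'\ne\theta}\ell(\theta,\theta')/I(\theta,\theta')$, with $\ell(\theta,\theta')=0$ when $\mathcal A(\theta)=\mathcal A(\theta')$. Write $d$ for Hamming distance. We assume the following, with constants that do not depend on $m$.

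**(C1)** $I(\theta,\theta')\ge a\,d(\theta,\theta')$ for some $a>0$. Moreover, for every $\theta$ and every unit $e$, there is $\theta'\ne\theta_\emptyset$ with $e\in\mathcal A(\theta)\triangle\mathcal A(\theta')$ and $I(\theta,\theta')\le R$.

**(C2)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\theta\ne\theta'$ and $n$,
$$\mathsf P_\theta\big(Z_n(\theta,\theta')\le(1-\varepsilon)nI(\theta,\theta')\big)\le C_\varepsilon e^{-n/C_\varepsilon}.$$

**(C3)** There are estimators $\hat\theta_i(n)$ and an integer $s$ such that, under every $\theta$, each estimator is wrong with probability at most $Ce^{-n/C}$, and any $s$ given estimators are all wrong with probability at most $Ce^{-Rn}$.

Let $\ell_*(\theta)=\max_{\theta'\ne\theta_\emptyset}\ell(\theta,\theta')$. By (C1), this equals $|\log\beta|$ if $\theta$ has no signals, $|\log\gamma|$ if all units are signals, and $|\log\gamma_*|$ otherwise.

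The test stops, and decides $\mathcal A(\hat\theta)$, as soon as $\hat\theta\in\Theta$, $\ Rn\ge\ell_*(\hat\theta)+C_1\log m$, and

$$Z_n(\hat\theta,\theta')\ge\ell(\hat\theta,\theta')+d(\hat\theta,\theta')\log(4qm) \tag{6.1}$$

for $\theta'=\theta_\emptyset$ and for every $\theta'\in\Theta$ with $d(\hat\theta,\theta')\le s$. Each step needs $O((qm)^s)$ likelihood ratios and membership checks.

**Theorem 6.1.** *Assume (C1)–(C3), and let the constant $C_1$ be large enough. Then this test belongs to $\mathcal C$ for all levels. For every $\varepsilon\in(0,1/2)$ there is $C'_\varepsilon$, independent of $m$, $\theta$ and the levels, such that*

$$\mathsf E_\theta T\le\frac{N_\theta}{1-2\varepsilon}+C'_\varepsilon\log m.$$

*Proof.* See Appendix D.1. ∎

### 6.2. A Gaussian dependence structure

Let $K\ge3$, and let the observations be independent $N_K(0,\Sigma)$ vectors with unit variances. The correlations lie in a fixed finite set $\mathcal R\ni0$. The units are the pairs of streams, and a pair is a signal if its correlation is nonzero.

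The spectrum of $\Sigma$ is known to lie in $[1/\kappa,\kappa]$, where $\kappa$ is fixed and $1-|\rho|\ge1/\kappa$ for some nonzero $\rho\in\mathcal R$. We allow three forms of prior information from [5]: none, signals that form clusters, or signals that are disjoint pairs.

**Corollary 6.2.** *In each of the three cases, the test of Theorem 6.1 uses $K^{O(1)}$ operations per observation. If $\log K=o(|\log\tau|)$, it is asymptotically optimal in $\mathcal C$ under every admissible $\Sigma$, uniformly in $\Sigma$.*

*Proof.* See Appendix D.2. ∎

The optimality results for small subsystems in [5] require certain groups of streams to be independent of the rest. Corollary 6.2 needs no such condition.

## 7. Conclusion

For Gaussian streams, the condition number governs whether optimality is compatible with feasible computation. When it is bounded, the optimal expected sample size has an explicit first-order form for any number of streams, and it can be approached at quadratic cost. When it grows, a factor $\kappa/(\log K)^{1+o(1)}$ is the price of polynomial time, subject to the condition in Corollary 5.2(ii).

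The results have limits. The exact constants for arbitrary $K$ concern Gaussian means with known covariance, while the dependence-structure problem is solved only for $\log K=o(|\log\tau|)$. The constants in the operation counts are large, and we have not studied numerical performance. Exact constants for a dependence structure with arbitrary $K$, and for means with unknown covariance, remain open.

## Appendix A. Proofs regarding error control

In the proofs concerning $\chi^*$ and Theorem 4.1, $C$ denotes constants that depend only on $\varepsilon,\lambda,\kappa$.

### A.1. Auxiliary lemmas

**Lemma A.1** (Chen, Dafnis and Paouris [6, Theorem 1(i)]). *Let $G_1,\dots,G_m$ be jointly Gaussian standard variables whose covariance matrix is at most $\kappa\,\mathrm{Id}$. For nonnegative measurable $f_i$,*

$$\mathsf E\prod_if_i(G_i)\le\prod_i\big(\mathsf Ef_i(G_i)^\kappa\big)^{1/\kappa}.$$

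The lemma applies to the standardized coordinates of $\bar X_n$, because $\Omega^{-1}\preceq\lambda^{-1}\mathrm{Id}$ and $(\Omega^{-1})_{jj}\ge1/\Lambda$.

**Lemma A.2.** *All $J_k$ and $J_k^+$ can be computed with $CK^2$ operations. For every $j$, there are at least $j/C$ nonzero vectors in $\{-1,0,1\}^K$ with disjoint supports and $I(v)\le J_{(j)}$. The same holds with $\{0,1\}^K$ and $J^+_{(j)}$.*

*Proof.* Join $i$ and $i'$ if $|\Omega_{ii'}|\ge\lambda/(2\kappa)$. This graph has degree at most $4\kappa^4$.

A minimizer $v$ for $J_k$ or $J_k^+$ has $|v|\le\kappa$, and its support is connected. Indeed, suppose that $v=u+w$, where $u_k\ne0$, $w\ne0$, and the supports are disjoint and not joined by an edge. Then

$$I(v)>I(u)+\frac{\lambda|w|}2-\frac{\lambda|u||w|}{2\kappa}\ge I(u),$$

which contradicts minimality.

Thus the minimizer for stream $k$ is supported within graph distance $\kappa$ of $k$, and it is found by a bounded enumeration. Fix one minimizer for each stream. Each support meets at most $C$ of the others. A greedy choice among the first $j$ streams in the ordering finishes the proof. ∎

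**Lemma A.3.** *There are $a>0$ and $n_0$, depending only on $\varepsilon,\lambda,\kappa$, with the following property. For all $\theta$, $k$ and $n\ge n_0$, there is a random variable $\zeta_k\in[0,\infty]$ such that*

$$\mathsf P_\theta(\zeta_k>h_n(x))\le e^{-x-an},\qquad0\le x\le n\Lambda/2, \tag{A.1}$$

*and the following hold at time $n$:*

(i) $U_k^{\theta_k}\le\zeta_k$ *and* $U_k^{1-\theta_k}\ge\sqrt{J_k}-\varepsilon-\zeta_k$;

(ii) *if $\theta=0$, then $V_k\le\zeta_k$ and $U_k^1\ge\sqrt{J_k^+}-\varepsilon-\zeta_k$;*

(iii) *if $\theta_k=1$, then $V_k\ge\sqrt{J_k^+}-\varepsilon-\zeta_k$.*

*Proof.* Take $n_0$ so large that $p_j\le e^{-n\lambda/8}\le1/4$.

*Step 1: cancellation.* For $i\in B$, let

$$Y_i=\sum_{j\notin\bar B}\Omega_{ij}(\tilde\theta_j-\theta_j).$$

Let $\mathcal G$ be the event that $\theta_{\bar B}\in\mathcal L_k$ and $|Y_i|\le\varepsilon_1$ for all $i\in B$. We claim that $\mathsf P_\theta(\mathcal G^c)\le Ce^{-n\Lambda}$.

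By Lemma A.1, any $s+1$ given coordinates of $\hat\theta$ are all wrong with probability at most $e^{-n\lambda s/(8\kappa)}\le e^{-n\Lambda}$. Since $|\bar B|\le C$, this deals with the first requirement.

For the second, let $\xi_j=\mathbb 1\{\hat\theta_j\ne\theta_j\}$. Then $\tilde\theta_j-\theta_j=\pm(\xi_j-p_j)/(1-2p_j)$, where the sign depends only on $\theta_j$. Hence $Y_i=\sum_jb_j(\xi_j-p_j)$, with $|b_j|\le\varepsilon_1/(16\kappa^2)$ and $\sum_jb_j^2\le4\Lambda^2$. We have

$$\log\mathsf Ee^{u(\xi_j-p_j)}\le p_j(e^u-1-u)\le p_ju^2e^{|u|}/2.$$

Lemma A.1 therefore gives

$$\log\mathsf E_\theta e^{tY_i}\le2\kappa\Lambda^2t^2\exp\Big(-\frac{n\lambda}8+\frac{|t|\varepsilon_1}{16\kappa}\Big).$$

For $t=\pm n\Lambda/\varepsilon_1$, the right side is at most $Cn^2e^{-n\lambda/16}$, which is bounded. Markov's inequality gives $\mathsf P_\theta(|Y_i|>\varepsilon_1)\le Ce^{-n\Lambda}$, and the claim follows.

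*Step 2: noise.* Set $\zeta_k=\|\Omega(\bar X_n-\theta)\|_B+\varepsilon$ on $\mathcal G$, and $\zeta_k=\infty$ otherwise. The variable $2n\|\Omega(\bar X_n-\theta)\|_B^2$ is chi-square with $|B|$ degrees of freedom. By Gaussian concentration,

$$\mathsf P_\theta\Big(\|\Omega(\bar X_n-\theta)\|_B>\sqrt{|B|/(2n)}+y\Big)\le e^{-ny^2},\qquad y\ge0.$$

Take $n\ge2|B|/\varepsilon^2$ and $y=\sqrt{x/n}+\varepsilon/2$. The probability in (A.1) is then at most $e^{-x-n\varepsilon^2/4}+Ce^{-x-n\Lambda/2}$. This proves (A.1) for suitable $a$ and $n_0$.

*Step 3: separation.* Let $v\in\{-1,0,1\}^K$ have $v_k\ne0$ and $|v|\le2s$. It vanishes on at least one of the $2s$ disjoint layers $B_{t+1}\setminus B_t$, $0\le t<2s$. For such a $t$, write $v=u+w$, where $u$ is the restriction of $v$ to $B_t$.

The entries of $\Omega$ between the supports of $u$ and $w$ have modulus at most $\varepsilon^2/s^2$, and $|u||w|\le s^2$. Also, $\|z\|_B^2$ is the maximum of $y^tz-I(y)$ over vectors $y$ supported on $B$. Choosing $y=u$ gives

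$$\|\Omega v\|_B^2\ge I(u)+u^t\Omega w\ge I(u)-\varepsilon^2.$$

Thus $\|\Omega v\|_B\ge\sqrt{J_k}-\varepsilon$. If the nonzero entries of $v$ all have the same sign, $J_k$ can be replaced by $J_k^+$.

*Step 4: conclusion.* Off $\mathcal G$, (i)–(iii) are trivial. On $\mathcal G$, take $\vartheta\in\mathcal L_k$, and let $v$ equal $\vartheta-\theta$ on $\bar B$ and zero elsewhere. Then $|v|\le2s$. Since $\|Y\|_B^2\le|B|\varepsilon_1^2/(2\lambda)=\varepsilon^2$, the triangle inequality gives

$$\big|d_k(\vartheta)-\|\Omega v\|_B\big|\le\zeta_k.$$

The upper bounds follow by taking $\vartheta=\theta_{\bar B}$. The lower bounds follow from Step 3, since $v\ge0$ in (ii) and $v\le0$ in (iii). ∎

### A.2. Proof of Lemma 3.1

Write $E(S)=2I(v_S)$. Let $F\ni k$ be a set that is not forbidden and has $E(F)=2I_k(\theta)$. Let $\hat E=2c\hat I_k(\theta)$. Clearly $\hat E\ge E(F)$, so it remains to show that $\hat E\le cE(F)$. Suppose that this fails.

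The tree contains a node of size at most two that is not forbidden. Hence $\hat E\le2\lambda\kappa$, and

$$\lambda|F|\le E(F)<2\lambda\kappa/c\le\lambda r. \tag{A.2}$$

The set $F$ is not a node. Let $S$ be a largest node contained in $F$, and let $W=F\setminus S\neq\emptyset$. The node $S$ is not forbidden, since otherwise one of its children would be contained in $F$. Therefore $E(S)>cE(F)$.

Put $g=\Omega v_S$. Then

$$2\sum_{j\in W}\sigma_jg_j=E(F)-E(S)-E(W).$$

Since $E(W)\ge\lambda|W|$, some $j\in W$ has $\sigma_jg_j\le-t$, where

$$t=\frac{E(S)-E(F)}{2|W|}+\frac\lambda2.$$

As $\|g\|_2^2\le\lambda\kappa E(S)$, at most $\nu=\lambda\kappa E(S)/t^2$ indices have this property. We bound $\nu$ using (A.2).

- If $E(S)\ge2E(F)$, then $t\ge E(S)/(4|F|)$. Since $E(S)>c\lambda|F|$, we get $\nu\le16\kappa|F|/c\le8r^2$.
- If $E(S)<2E(F)$, then $c<2$, so $\kappa<r$. Since $t\ge\lambda/2$, we get $\nu\le8\kappa E(F)/\lambda\le8r^2$.

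In both cases $S\cup\{j\}$ is a node contained in $F$, which contradicts the choice of $S$.

For the cost, a tree with no forbidden internal node has at most $2(8r^2)^{r-1}$ nodes. A forbidden internal node can occur only if $|\theta|<r$ and $\theta_k=1$, hence for fewer than $r$ roots. It occurs at most once on each branch, so it multiplies the bound by at most $K$. The $K$ trees thus have at most $K(8r^2)^r$ nodes in total. Updating $\Omega v_S$ and selecting the children takes $O(K)$ operations per node. ∎

### A.3. Proof of Theorem 3.2

Both tests stop almost surely, by the bounds on their expected sample sizes in Appendix B.

(i) By (3.1), $n\ge M_0$ implies $\log(K/\beta)\le n\Lambda/2$, and $n\ge M_1$ implies $\log(K/(\alpha\wedge\gamma_*))\le n\Lambda/2$. So (A.1) applies to all thresholds of $\chi^*$, and $\sum_{j\le K}1/j\le1+n\Lambda/2$ at all relevant times. Since $M_0\wedge M_1\ge2|\log\tau|/\Lambda$, we can choose $\tau_0$ so that $M_0\wedge M_1\ge n_0$ and

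$$\sum_{n\ge M_0\wedge M_1}(2+n\Lambda/2)e^{-an}\le1. \tag{A.3}$$

By Lemma A.3, each error forces some $\zeta_k$ to be large.

- Under $\theta\ne0$, fix a signal $k$. The event $T_0=n$ implies $\zeta_k>h_n(|\log\beta|)$.
- Under $\theta=0$, the event $T_1=n$ implies $\zeta_k>h_n(\log(\pi_k^+/\alpha))$ for some $k$.
- A nonzero decision at time $n$ that is wrong in coordinate $k$ implies $\zeta_k>h_n(\log(\pi_k/\gamma_*))$.

Sum (A.1) over $n$, and in the last two cases over $k$. By (A.3), the three probabilities are at most $\beta$, $\alpha$ and $\gamma_*$.

The design cost follows from Lemma A.2 and the bounded size of the subsystems. At each step, $\Omega(\bar X_n-\tilde\theta)$ is computed once. Each $d_k(\vartheta)$ then takes at most $C$ further operations, and $|\mathcal L_k|\le C$. The conditions defining $T_1$ can be checked coordinate by coordinate.

(ii) Suppose that $\theta$ is true and that $\chi_c$ decides $\vartheta\ne\theta$ at time $n$. Let $v=\theta-\vartheta$. By (2.2) and (3.2),

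$$Z_n(\vartheta,\theta)\ge(1-\varepsilon)nI(v)\ge N_\vartheta I(v)+\frac{\varepsilon n\lambda|v|}2\ge\ell(\vartheta,\theta)+|v|\log(2K).$$

Ville's inequality gives $\mathsf P_\theta(D=\vartheta)\le e^{-\ell(\vartheta,\theta)}(2K)^{-|v|}$. Sum over the decisions that commit a given error, and use

$$\sum_{\vartheta\ne\theta}(2K)^{-|\theta-\vartheta|}=\Big(1+\frac1{2K}\Big)^K-1<1.$$

The cost is given by Lemma 3.1. ∎

## Appendix B. Proofs regarding asymptotic optimality

### B.1. Proof of Theorem 4.1: upper bounds

Let $\theta=0$ and $n>c_\varepsilon M_0$. By (A.1), outside an event of probability at most $(1+n\Lambda/2)e^{-an}$, we have $\zeta_k\le h_n(\log\pi_k^+)$ for all $k$. Lemma A.3(ii) and (3.1) then give

$$
\begin{aligned}
U_k^1-h_n(|\log\beta|)&\ge\sqrt{J_k^+}-5\varepsilon-\frac{\sqrt{\log\pi_k^+}+\sqrt{|\log\beta|}}{\sqrt n}\\
&\ge\sqrt{J_k^+}\Big(1-\sqrt{M_0/n}\Big)-5\varepsilon>0.
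\end{aligned}
$$

The last step uses $J_k^+\ge\lambda/2$. Hence $T_0\le n$.

Now let $\theta\ne0$ and $n>c_\varepsilon M_1$, and fix a signal $k_0$. Outside an event of probability at most $(2+n\Lambda/2)e^{-an}$, we have $\zeta_{k_0}\le h_n(0)$ and $\zeta_k\le h_n(\log\pi_k)$ for all $k$. In the same way, parts (i) and (iii) of Lemma A.3 give

$$
\begin{aligned}
U_k^{1-\theta_k}-h_n(\log(\pi_k/\gamma_*))&\ge\sqrt{J_k}\Big(1-\sqrt{M_1/n}\Big)-5\varepsilon>0,\\
V_{k_0}-h_n(\log(\pi^+_{k_0}/\alpha))&\ge\sqrt{J_{k_0}^+}\Big(1-\sqrt{M_1/n}\Big)-5\varepsilon>0.
\end{aligned}
$$

Hence $T_1\le n$. Summing the tail probabilities and using (A.3) proves both bounds for $\chi^*$. Since $c_\varepsilon\to1$ as $\varepsilon\to0$, the two infima are at most $(1+o(1))M_0$ and $(1+o(1))M_1$. ∎

### B.2. Proof of Theorem 4.1: lower bounds

The following lemma concerns sequences of problems with $\lambda$ and $\kappa$ fixed.

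**Lemma B.1.** *Let $\theta+v_1,\dots,\theta+v_m$ be configurations, where the $v_i$ are nonzero, have disjoint supports and satisfy $I(v_i)\le J$. Let $A$ be an event determined at a fixed time $n\ge1$, with*

$$\sum_{i=1}^m\mathsf P_{\theta+v_i}(A)\le me^{-b}.$$

*If $m,b\to\infty$ and $\sqrt{nJ}\le(1-\eta)(\sqrt{\log m}+\sqrt b)$ for a fixed $\eta\in(0,1)$, then $\mathsf P_\theta(A)\to0$.*

*Proof.* Under $\mathsf P_\theta$, the likelihood ratio of $\theta+v_i$ at time $n$ has the form

$$\exp\big\{\sqrt{2nI(v_i)}\,G_i-nI(v_i)\big\},$$

where the $G_i$ are jointly Gaussian and standard. Since the supports are disjoint,

$$\mathsf{Var}\Big(\sum_it_iG_i\Big)\le\Lambda\sum_i\frac{t_i^2|v_i|}{2I(v_i)}\le\kappa\sum_it_i^2.$$

Multiply the $i$th ratio by an independent lognormal variable with mean one and log-variance $2n(J-I(v_i))$. Its expectation on $A$ is unchanged. With $x=\sqrt{2nJ}$, the products are $L_i=\exp(xG_i'-x^2/2)$, where the $G_i'$ are standard and their covariance matrix is still at most $\kappa\,\mathrm{Id}$.

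Let $W=e^b\sum_iL_i/m$. Then $\mathsf E_\theta[W;A]\le1$, so $\mathsf P_\theta(A)\le\mathsf P_\theta(W\le t)+1/t$ for all $t>0$. It suffices to show that $W\to\infty$ in probability.

By Lemma A.1 and the inequality $e^{-u}\le1-(1\wedge u)/2$ for $u\ge0$,

$$\mathsf E_\theta e^{-W/\kappa}\le\big(\mathsf E_\theta\exp(-e^bL_1/m)\big)^{m/\kappa}\le\exp\Big(-\frac{\mathsf E_\theta[m\wedge e^bL_1]}{2\kappa}\Big).$$

Let $z$ be the value of $G_1'$ at which $e^bL_1=m$. Then

$$\mathsf E_\theta[m\wedge e^bL_1]=m\bar\Phi(z)+e^b\bar\Phi(x-z).$$

By assumption, either $z\le(1-\eta)\sqrt{2\log m}$ or $x-z\le(1-\eta)\sqrt{2b}$. The last display is therefore at least

$$m\bar\Phi\big((1-\eta)\sqrt{2\log m}\big)\wedge e^b\bar\Phi\big((1-\eta)\sqrt{2b}\big),$$

which tends to infinity. ∎

Consider any sequence of problems with $\tau\to0$, and any tests in $\mathcal C$. We treat the three maxima in (3.1) separately. In each, let $j$ be a maximizing index. Passing to a subsequence, we may assume that $j$ is bounded or tends to infinity.

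*Missed detection.* If $j$ is bounded, then $M_0\sim|\log\beta|/J^+_{(j)}\le N_0$, and (2.5) applies.

If $j\to\infty$, Lemma A.2 gives $m$ disjointly supported configurations with $I(v_i)\le J^+_{(j)}$ and $\log m\sim\log j$. Apply Lemma B.1 with $\theta=0$, $b=|\log\beta|$ and $A=\{T\le n,D=0\}$, taking the largest $n$ that it allows. Then $n\sim(1-\eta)^2M_0$, and

$$\mathsf P_0(T\le n)\le\mathsf P_0(A)+\alpha\to0.$$

Since $\eta$ is arbitrary, $\mathsf E_0T\ge(1-o(1))M_0$.

*False alarm.* Take $m\ge j/C$ configurations with $I(v_i)\le J^+_{(j)}$ from Lemma A.2. Since $\sum_i\mathsf P_0(D=v_i)\le\alpha$, some $i$ has $\mathsf P_0(D=v_i)\le\alpha/m$. By (2.4),

$$J^+_{(j)}\,\mathsf E_{v_i}T\ge(1-3\tau)\log(m/\alpha)-\log2\ge(1-o(1))\log(j/\alpha).$$

*Isolation.* Suppose that $j\to\infty$. Take $2m+1$ vectors with $I(v_i)\le J_{(j)}$ from Lemma A.2, where $\log m\sim\log j$, and discard the last. Change signs so that each $v_i$ has a positive entry if $\gamma\le\delta$, and a negative entry otherwise.

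Let $\theta^\emptyset$ be zero wherever some $v_i$ is positive, and one elsewhere. For $S\subseteq[2m]$, put $\theta^S=\theta^\emptyset+\sum_{i\in S}v_i$. These are configurations, and they are nonzero because they equal one on the discarded support.

If $i\in S$, deciding $\theta^S$ when $\theta^{S\setminus\{i\}}$ is true commits an error of level $\gamma_*$. This error is of the same type for all $i$ and $S$. Grouping terms by the true configuration gives

$$\sum_{|S|=m}\ \sum_{i\in S}\mathsf P_{\theta^S-v_i}(D=\theta^S)\le\binom{2m}{m-1}\gamma_*\le\binom{2m}m\gamma_*.$$

For some $S$, the inner sum is therefore at most $\gamma_*$. Apply Lemma B.1 at $\theta^S$, with the vectors $-v_i$ for $i\in S$, with $b=\log(m/\gamma_*)$, and with $A=\{T\le n,D=\theta^S\}$. Since $\mathsf P_{\theta^S}(D\ne\theta^S)\le3\tau$, we obtain as before

$$\mathsf E_{\theta^S}T\ge(1-o(1))\frac{\big(\sqrt{\log j}+\sqrt{\log(j/\gamma_*)}\big)^2}{J_{(j)}}.$$

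If $j$ is bounded, use the same construction with a single minimizer $v_1$. As $|v_1|\le\kappa<K$, both $\theta^\emptyset$ and $\theta^{\{1\}}$ are nonzero. Hence $N_{\theta^{\{1\}}}\ge|\log\gamma_*|/J_{(j)}$, and (2.5) gives the same conclusion.

The bounds for false alarm and isolation together give $\max_{\theta\neq0}\mathsf E_\theta T\ge(1-o(1))M_1$. ∎

### B.3. Proof of Theorem 4.2

Let $a=\varepsilon^2\lambda/(32\kappa)$. The coordinates of $\bar X_n$ have variance at most $1/(n\lambda)$, and those of $\Omega\bar X_n$ have variance at most $\Lambda/n$. With probability at least $1-4Ke^{-an}$, therefore,

$$\|\bar X_n-\theta\|_\infty\le\tfrac14\qquad\text{and}\qquad\|\Omega(\bar X_n-\theta)\|_\infty\le\tfrac{\varepsilon\lambda}4. \tag{B.1}$$

Let $n_*$ be the smallest integer that is at least both $cN_\theta/(1-2\varepsilon)$ and $\log(4K)/a$. For $n\ge n_*$, (B.1) implies that $\hat\theta=\theta$ and that (3.2) holds. Thus

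$$\mathsf E_\theta T_c\le n_*+\sum_{n\ge n_*}4Ke^{-an}\le n_*+1+1/a,$$

which gives the stated bound.

Since $I_k(\theta)\le\lambda\kappa$, we have $N_\theta\ge|\log\tau|/(\lambda\kappa)$. Under the additional assumptions the remainder is $o(N_\theta)$, and (2.5) completes the proof. ∎

## Appendix C. Proofs regarding the price of computation

### C.1. Proof of Theorem 5.1

*A universal formula.* By Valiant [21], there is a circuit of size $O(m\log m)$ that simulates any circuit of size $m$ once its control inputs are set. This circuit and the settings are computable in polynomial time.

Introduce one variable per wire, and write clauses expressing the gates and requiring output one. Then replace each repeated variable by copies linked in a cycle of implications. The result is a formula $\phi$ with $g=O(m\log m)$ clauses. Each clause has at most three literals, and each variable occurs in at most three clauses.

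The formula depends only on $m$. The given circuit determines a partial assignment $y$, and it is satisfiable if and only if $y$ extends to a satisfying assignment of $\phi$. For a small enough absolute constant $a$, the hypothesis ensures that

$$K\ge14g+1,\qquad\kappa/c\ge10^5g.$$

*The matrix.* Take one stream labelled $*$. For each clause $i\in[g]$, and each of the at most seven assignments $\omega$ to its variables that satisfy it, take two streams, with coordinates $v_{i\omega}$ and $v'_{i\omega}$. Add further streams to reach a total of $K$. For a variable $x$ of clause $i$, define

$$w_0=-v_*,\qquad w_i=\sum_\omega v_{i\omega},\qquad w_{i,x}=\sum_\omega\omega(x)\,v_{i\omega},$$

where $\omega(x)\in\{0,1\}$. Let $Q$ be the symmetric matrix with

$$v^tQv=\sum_{i=1}^g(w_i-w_{i-1})^2+\sum_x\ \sum_{\substack{i<i'\\ \text{both contain }x}}(w_{i,x}-w_{i',x})^2+\sum_{i,\omega}(v_{i\omega}-v'_{i\omega})^2.$$

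Each linear form here has at most 14 terms, with coefficients $\pm1$. Each coordinate appears in at most nine forms. Hence $0\preceq Q\preceq126\,\mathrm{Id}$, and

$$\Omega=\mathrm{Id}+\frac{\kappa-1}{126}\,Q$$

satisfies (2.1) with $\lambda=1$. It has $O(1)$ nonzero entries per row.

*The configuration.* Let $\theta_*=0$. Set the primed coordinate of $(i,\omega)$ to zero when $\omega$ conflicts with $y$. Set all other coordinates of $\theta$ to one.

Suppose that the circuit is satisfiable, and take a satisfying extension of $y$. Let $v_*=1$, let $v_{i\omega}=v'_{i\omega}=-1$ for the assignment $\omega$ induced on each clause $i$, and let $v$ vanish elsewhere. Then $\theta+v$ is a configuration and $v^tQv=0$, so

$$I(v)=(2g+1)/2. \tag{C.1}$$

Conversely, suppose that $\theta+v$ is a configuration, that $v$ has a positive entry, and that $v^tQv=0$. The third sum forces $v_{i\omega}=v'_{i\omega}\in\{0,-1\}$, with value zero when $\omega$ conflicts with $y$. The positive entry must then be $v_*$. The first sum selects exactly one assignment for each clause, and the second makes these assignments consistent. So the circuit is satisfiable.

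Since $v^tQv$ is an integer, it follows that for an unsatisfiable circuit

$$I_k(\theta)\ge\frac12\Big(1+\frac{\kappa-1}{126}\Big)\ge\frac\kappa{252}\quad\text{whenever }\theta_k=0. \tag{C.2}$$

*Timing the test.* Set $\alpha=\beta=\gamma=1/100$. Take $\delta$ to be a power of two such that $b=|\log\delta|$ is polynomial in $K$ and at least $10^3g(10\kappa+p(K))$. Choose an integer $n$ between $0.09\,b/g$ and $0.1\,b/g$. Let $A=\{T\le n,D=\theta\}$.

If the circuit is satisfiable, then $A$ is a false negative under the configuration $\theta+v$ of (C.1). Applying (2.4) to $T\wedge n$ gives

$$\mathsf P_\theta(A)\le\frac{n(2g+1)/2+\log2}b\le0.16.$$

If the circuit is unsatisfiable, then (2.3) and (C.2) give $N_\theta\le252\,b/\kappa+10$. By (5.1),

$$\mathsf E_\theta T\le\frac{252\,b}{10^5g}+\frac b{10^3g}\le\frac n{20}.$$

Thus $\mathsf P_\theta(A)\ge1-1/20-3/100=0.92$.

The algorithm simulates data under $\theta$, runs the test up to time $n$, and answers "unsatisfiable" exactly when $A$ occurs.

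It remains to justify the simulation. With overwhelming probability, the integer parts have polynomial length, and the test reads at most $P=K^{O(1)}$ binary places of any observation. The Gaussian vectors can be generated to $P'$ places in time polynomial in $K$ and $P'$. Their marginal densities are at most $\sqrt\kappa$. For a large enough polynomial $P'$, all rounded values therefore agree with those of exact samples except with probability $1/100$. Aborting in the exceptional case of long integer parts, we obtain running time $K^{O(1)}$ and error probability below $1/3$. ∎

### C.2. Proof of Corollary 5.2

(i) Fix a rational $\varepsilon>0$ with $(1-2\varepsilon)(1+\eta)\ge1$, and use the test of Section 3.4 with $(1-2\varepsilon)c$ in place of $c$. Then $r=O(\log K/\log\log K)$, so $(8r^2)^r=K^{O(1)}$. Theorem 4.2 gives (5.1).

Polynomial precision suffices. The tree search uses exact rational arithmetic, and the time thresholds can be rounded up. The proof of error control allows any $\hat\theta$ and needs only (3.2). The proof of Theorem 4.2 needs stopping only under the stronger inequalities (B.1), which leave room for rounding.

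(ii) Apply Theorem 5.1 with $\log_2K=\lceil m^{1/(1+\eta/2)}\rceil$. Its hypothesis holds for large $m$, and the running time is $2^{O(m^{1/(1+\eta/2)})}$.

(iii) Apply Theorem 5.1 with $K=m^{\lceil2/\eta\rceil}$. ∎

## Appendix D. Proofs regarding the dependence structure

### D.1. Proof of Theorem 6.1

Fix the true $\theta$ and a type of error, with level $\omega$.

First consider erroneous outputs $\vartheta$ for which $d(\vartheta,\theta)\le s$ or $\theta=\theta_\emptyset$. For these, (6.1) is checked against $\theta$. By Ville's inequality, their total probability is at most

$$\omega\sum_{\vartheta\ne\theta}(4qm)^{-d(\vartheta,\theta)}\le\omega\Big\{\Big(1+\frac1{4m}\Big)^m-1\Big\}\le\frac\omega2.$$

Any other erroneous output has $\ell_*(\vartheta)\ge|\log\omega|$. It requires more than $s$ wrong estimators at some time $n\ge(|\log\omega|+C_1\log m)/R$. By (C3), this has probability at most

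$$\frac{C\,m^{s-C_1}\,\omega}{1-e^{-R}},$$

which is at most $\omega/2$ for large $C_1$. This proves error control.

By (C1), $\ell_*(\theta)\le RN_\theta$. Let $n\ge N_\theta/(1-2\varepsilon)+C_2\log m$, with $C_2$ large enough. Then $Rn\ge\ell_*(\theta)+C_1\log m$. Moreover, for all $\theta'\ne\theta$,

$$(1-\varepsilon)nI(\theta,\theta')\ge\ell(\theta,\theta')+\varepsilon na\,d(\theta,\theta')\ge\ell(\theta,\theta')+d(\theta,\theta')\log(4qm).$$

The test has therefore stopped by time $n$, unless $\hat\theta\ne\theta$ or one of $O((qm)^s)$ events of the form in (C2) occurs. Hence $\mathsf P_\theta(T>n)\le C_3m^se^{-n/C_3}$ for a constant $C_3$. Increasing $C_2$ and summing over $n$ proves the bound on $\mathsf E_\theta T$. ∎

### D.2. Proof of Corollary 6.2

Let $\theta$ list the $m=K(K-1)/2$ correlations, and let $I$ be the Kullback–Leibler divergence. Implicit constants depend only on $\kappa$ and $\mathcal R$.

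For admissible $\Sigma$ and $\Sigma'$, the matrix $F=\Sigma^{1/2}(\Sigma')^{-1}\Sigma^{1/2}$ has eigenvalues $f_i\in[\kappa^{-2},\kappa^2]$. Writing $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, we have

$$I(\theta,\theta')=\frac12\sum_i(f_i-1-\log f_i)\asymp\|F-\mathrm{Id}\|_{\mathrm F}^2\asymp\|\Sigma-\Sigma'\|_{\mathrm F}^2\asymp d(\theta,\theta'). \tag{D.1}$$

We also use Bernstein's inequality for Gaussian quadratic forms. For independent standard Gaussian vectors $G_i$, a symmetric matrix $A\neq0$, and an absolute constant $c_0>0$,

$$\mathsf P\Big(\Big|\frac1n\sum_{i\le n}G_i^tAG_i-\operatorname{tr}A\Big|\ge u\|A\|_{\mathrm F}\Big)\le2e^{-c_0n(u\wedge u^2)},\qquad u>0. \tag{D.2}$$

*Condition (C1).* The lower bound is in (D.1). Given a pair $e=\{i,j\}$, choose a third stream $k$. Make $i,j,k$ independent of each other and of all other streams. Then give correlation $\rho$ to $e$ if it was not a signal, and to $\{i,k\}$ if it was.

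The new matrix is not the identity, and the status of $e$ has changed. Its spectrum lies in $[1/\kappa,\kappa]$ by interlacing and the choice of $\rho$. Each form of prior information is preserved. Every row of $\Sigma$ has norm at most $\kappa$, and hence boundedly many nonzero entries. So only boundedly many correlations have changed, and (D.1) bounds the divergence by a constant $R$.

*Condition (C2).* Under $\Sigma$, the centred log-likelihood ratio of one observation is $\{G^t(F-\mathrm{Id})G-\operatorname{tr}(F-\mathrm{Id})\}/2$. By (D.1), the ratio $I(\theta,\theta')/\|F-\mathrm{Id}\|_{\mathrm F}$ is bounded away from zero. Now apply (D.2).

*Condition (C3).* Round each off-diagonal sample second moment to the nearest point of $\mathcal R$. Let $h$ be the smallest gap in $\mathcal R$. If $s$ given estimators are all wrong, then one of the $2^s$ signed sums of the corresponding centred moments is at least $sh/2$.

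Each such sum has the form in (D.2), with $\|A\|_{\mathrm F}\le\kappa\sqrt s$. The probability is thus at most $2^{s+1}e^{-c_0n(u\wedge u^2)}$, where $u=h\sqrt s/(2\kappa)$. Taking $s=1$ gives the first part of (C3), and taking $s$ large gives the second.

Theorem 6.1 now applies. Likelihood ratios and membership in $\Theta$ are computable with polynomially many operations. Finally, (2.5) holds here by the same argument, and $N_\theta\ge|\log\tau|/R$. The remainder in Theorem 6.1 is therefore $o(N_\theta)$ when $\log K=o(|\log\tau|)$. The test does not depend on $\varepsilon$, so letting $\varepsilon\to0$ completes the proof. ∎
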